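\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\Conf}{{\rm Conf}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Lie algebras of orbit configuration spaces]
{Lie algebras of orbit configuration spaces for arbitrary discrete
subgroups of $PSL(2,\mathbb R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a discrete subgroup of $PSL(2,\mathbb R)$. For torsion-free
$G$, Cohen, Kohno and Xicot\'encatl identified the descending central
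series Lie algebra of the orbit configuration space of $n$ points in
$\HH$ with the primitives in the loop space homology of a higher
dimensional analogue. Here $G$ may have torsion, and the following is
proved.
\begin{enumerate}
\item The identification holds over $\Z$ for all $G$ and $n$ when the
elliptic fixed points are deleted. When they are kept, it holds for
$n=2$ outside one family of triangle groups, and for $n=3$ if $G$ has a
torsion-free subgroup of index two.
\item For $n\ge4$ it fails as soon as an elliptic fixed point is kept.
\item For $n\ge3$ the Malcev Lie algebra of the fundamental group is
isomorphic to its completed associated graded if and only if $G$ is
finite. Hence the Malcev formula of Papadima and Suciu does not extend
to surface groups $G$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

This article compares three Lie algebras attached to the orbit
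configuration spaces of a discrete subgroup $G$ of $PSL(2,\mathbb R)$.
\begin{enumerate}
\item The first is the associated graded of the descending central
series of the fundamental group.
\item The second consists of the primitive elements in the loop space
homology of a higher dimensional orbit configuration space.
\item The third is the Malcev Lie algebra of the fundamental group.
\end{enumerate}
The main theorem of Cohen, Kohno and Xicot\'encatl \cite{CKX} says that
the first two agree up to regrading when $G$ acts freely on $\HH$. We
ask whether freeness is needed, and whether the isomorphism lifts to the
third Lie algebra.

For a $G$-space $M$, let $\Conf^G(M,n)$ be the space of $n$-tuples of
points of $M$ in pairwise different orbits. The stabilizer $G_p$ of a
point $p\in\HH$ is finite cyclic. Let $E$ be the closed discrete set of
points with $G_p\neq1$. Two further choices are fixed throughout.
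\begin{enumerate}
\item $Z$ is a $G$-invariant subset of $E$, the set of points to be
deleted.
\item $\ell$ is an integer prime to the order of every $G_p$, for example
$\ell=1$, and $G$ acts on $\HH\times\C^q$ by
$\sigma(z,v)=(\sigma z,\sigma'(z)^\ell v)$.
\end{enumerate}
For $q\ge0$ put
$$X_q=\Conf^G\bigl(\HH\times\C^q-Z\times\{0\},\,n\bigr),\qquad
P=\pi_1(X_0).$$
If $G$ is torsion-free, then $Z=E=\varnothing$, and the choice $\ell=0$
gives the spaces of \cite{CKX}. With torsion, the action on $\C^q$ has
to be twisted. Indeed, for $|G|=2$, $n=2$ and $Z=\varnothing$, the
trivial action on $\C^q$ would give the homotopy type of
$\Sigma^{2q}(S^1\times S^1)$, whose loop space has homology in odd
degrees.

Let $L=L(G,Z,n)$ be the graded Lie algebra over $\Z$ with generators
$$B_{i,j}^\sigma=B_{j,i}^{\sigma^{-1}}\quad(i\ne j,\ \sigma\in G),
\qquad B_i^p\quad(p\in Z),$$
all of weight one, where $1\le i,j\le n$. The relations say that, for
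each of the following sets of generators, the sum of the set commutes
with every member of the set:
\begin{enumerate}
\item[(a)] any two generators with no common subscript, except a pair
$B_i^p,B_j^{p'}$ with $p$ and $p'$ in the same orbit;
\item[(b)] $\{B_{i,j}^\sigma,B_{j,k}^\tau,B_{i,k}^{\sigma\tau}\}$ for
distinct $i,j,k$;
\item[(c)] for $i\ne j$ and $p,p'\in E$ in the same orbit, the set of all
$B_{i,j}^\sigma$ with $\sigma p'=p$, together with $B_i^p$ and
$B_j^{p'}$ in case $p\in Z$.
\end{enumerate}

As in \cite{CKX}, $E_0^*(P)$ denotes the Lie algebra
$\bigoplus_w\Gamma^w(P)/\Gamma^{w+1}(P)$ of the descending central
series, $E_0^*(P)_q$ is the same Lie algebra with the $w$-th summand in
degree $2qw$, and $U[-]$ is the universal enveloping algebra. Group rings
are filtered by the powers of the augmentation ideal $I$.

\begin{thm}\label{thm:main}
Assume that one of the following holds.
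\begin{enumerate}
\item $Z=E$, with $G$ and $n$ arbitrary.
\item $Z=\varnothing$, $n=2$, and $G$ is not a cocompact triangle group
of signature $(2,a,b)$.
\item $Z=\varnothing$, $n=3$, and $G$ has a torsion-free subgroup of
index two.
\end{enumerate}
Then $L$ is torsion-free, $L\cong E_0^*(P)$, and $U[L]\cong\gr\Z[P]$.
For every $q\ge1$ there are isomorphisms of Lie algebras and of Hopf
algebras, respectively,
$$E_0^*(P)_q\cong\Prim H_*(\Omega X_q;\Z),\qquad
U[E_0^*(P)_q]\cong H_*(\Omega X_q;\Z).$$
\end{thm}

The isomorphisms of \cite{CKX} are case (1) for torsion-free $G$. If $G$
has torsion in cases (2) and (3), then forgetting a point is not a fibre
bundle, so the method of \cite{CKX} is not available. The next theorem
shows that nothing like these two cases occurs for larger $n$.

\begin{thm}\label{thm:sharp}
Let $Z\neq E$, $n\ge4$ and $q\ge1$. Then the algebra
$H_*(\Omega X_q;\Q)$ is not generated by its elements of degree $2q$.
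Consequently, for $n\ge4$, either of the two displayed isomorphisms of
Theorem \ref{thm:main} exists, over $\Z$ or over $\Q$, if and only if $G$
acts freely on $\HH-Z$.
\end{thm}

The Malcev Lie algebra of $P$ is the filtered Lie algebra of primitive
elements in the completed group algebra $\widehat{\Q[P]}$.

\begin{thm}\label{thm:malcev}
Let $n\ge3$, with $G$ and $Z$ arbitrary. The following are equivalent.
\begin{enumerate}
\item $G$ is finite.
\item The Malcev Lie algebra of $P$ is isomorphic, as a filtered Lie
algebra, to the completion of $E_0^*(P)\otimes\Q$.
\item $\widehat{\Q[P]}$ is isomorphic, as a filtered algebra, to the
completion of $\gr\Q[P]$.
\end{enumerate}
\end{thm}

Papadima and Suciu \cite{PS} proved a rational rescaling formula, of the
kind in Theorem \ref{thm:main}, for spaces of finite type with Koszul
cohomology. For formal spaces they lifted it to a Malcev formula, which
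identifies the Malcev Lie algebra with the completed homotopy Lie
algebra. It is asked in \cite{CKX} whether their work extends to the
present spaces, which are not of finite type. The proof of Theorem
\ref{thm:main} carries their use of the Koszul property over to these
spaces, integrally. Theorem \ref{thm:malcev} shows that the Malcev
formula fails for every non-trivial torsion-free $G$ and every $n\ge3$.
The bound on $n$ is exact for such $G$, since $P$ is free when $n\le2$.

For a closed surface $\HH/G$, the algebra $U[L]$ is the algebra of
horizontal chord diagrams of Gonz\'alez-Meneses and Paris \cite{GP}.
Bellingeri and Funar \cite{BF} showed that the braid group of a surface
of positive genus has no multiplicative universal Vassiliev invariant.
Their obstruction involves braids outside $P$. By Theorem
\ref{thm:malcev} there is no such invariant, with values in the completed
rational chord algebra, even on $P$, and even when $\HH/G$ is an annulus.

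For finite $G$ the space $X_0$ is the complement of a finite hyperplane
arrangement, and much was known. With $\ell=1$, Theorem \ref{thm:main} is
then covered by work of D.~Cohen \cite{C} and of Cohen, Cohen and
Xicot\'encatl \cite{CCX}. Theorem \ref{thm:sharp} rests on a version of
the known fact that the Orlik--Solomon algebra of type $D_4$ is not
quadratic (see \cite{FR}). Maassarani \cite{Ma} treats finite groups
acting freely on punctured spheres. Roushon \cite{R} studies the groups
$P$ for actions which are not free.

Some cases are not decided here. For $Z=\varnothing$ they are $n=2$ with
$G$ a triangle group $(2,a,b)$, and $n=3$ with $G$ having torsion but no
torsion-free subgroup of index two. The latter includes the question
whether the non-supersolvable reflection arrangements $G(m,m,3)$, $m\ge3$,
have Koszul Orlik--Solomon algebras; compare \cite{LLM}. The graded
comparison for $\varnothing\ne Z\ne E$ and $n\le3$ is not treated. Nor do
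we determine $E_0^*(P)$ outside the range of Theorem \ref{thm:main}.

\section{Homology and the Lie algebra relations}

The space $X_q$ is the complement in $(\HH\times\C^q)^n$ of the locally
finite family of submanifolds
$$H_{i,j}^\sigma=\{m_i=\sigma m_j\},\qquad H_i^p=\{m_i=(p,0)\}\quad
(p\in Z).$$
Call them \emph{hyperplanes}, and call their non-empty intersections
\emph{flats}. The hyperplanes correspond to the generators of $L$, and
$B_H$ denotes the generator belonging to $H$.

By the choice of $\ell$, a non-trivial element of $G$ fixes either no
point of $\HH\times\C^q$ or a single point $(p,0)$. So the equations of a
flat split the coordinates into blocks. In each block all coordinates are
prescribed translates of one of them, and that one is either free or
equal to a given point $(p,0)$. It follows that the poset of flats does
not depend on $q$. A flat has complex codimension $(q+1)w$ for an integer
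$w$ independent of $q$, its \emph{rank}. A finite set $S$ of hyperplanes
is \emph{dependent} if its intersection is a flat of rank less than
$|S|$.

Let $V$ be the free abelian group on the $B_H$, with coordinate functions
$e_H$. An ordered set $S=(H_1,\dots,H_w)$ gives the linear forms
$$e_S=e_{H_1}\cdots e_{H_w},\qquad
\partial e_S=\sum_k(-1)^{k-1}e_{S-H_k}$$
on the exterior coalgebra $\Lambda V$. Let $C=\bigoplus C_w\subset\Lambda
V$ be the common kernel of the $e_S$ for which $S$ is dependent or has
empty intersection, and of the $\partial e_S$ for which $S$ is dependent.
Sorting monomials by the intersection of their hyperplanes gives
$$C_w=\bigoplus_{\operatorname{rank}F=w}C_F .$$
Here $C_F$ is dual to the top degree part $A_F$ of the Orlik--Solomon
algebra of the finitely many hyperplanes containing $F$. The group $A_F$
is free abelian \cite{OS}.

The next proposition is proved by the usual sheaf argument for
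arrangements; see \cite{BR} for a general framework.

\begin{prop}\label{prop:homology}
For every $q\ge0$, the coalgebra $H_*(X_q;\Z)$ is isomorphic to $C$, with
$C_w$ placed in degree $(2q+1)w$. For $q=0$, $B_H$ is the class of a
meridian of $H$.
\end{prop}

\begin{proof}
Put $d=2q+1$. Write $e_H\in H^d(X_q)$ also for the linking class of $H$,
defined by the complex orientations.

The arrangement is locally linear. To see this over a point of
$(\HH)^n$, use the action of $G^n$ to make coordinates in the same orbit
equal. If $\zeta$ is a disc coordinate centred at $p$ and $v$ is replaced
by $\zeta'(z)^\ell v$, then $G_p$ acts by
$(\zeta,v)\mapsto(\omega\zeta,\omega^\ell v)$ for roots of unity
$\omega$, and the equations become linear.

Consider an arrangement of complex subspaces of codimension $q+1$ whose
intersections all have codimension divisible by $q+1$. The integral
cohomology ring of its complement is the Orlik--Solomon algebra on the
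linking classes, by \cite{OS} for $q=0$ and by \cite{FZ} in general. So
the cohomology of $X_q$ near a point $y$ of $(\HH\times\C^q)^n$ is
$\bigoplus_{F\ni y}A_F$.

Let $N=(D\times\C^q)^n$, where $D\subset\HH$ is an open hyperbolic disc,
and let $j$ be the inclusion of $X_q\cap N$ in $N$. Only finitely many
hyperplanes meet $N$. The germ of $e_S$ vanishes off the intersection of
$S$. Hence the classes $e_S$ define isomorphisms of sheaves
$$\bigoplus_{\operatorname{rank}F=w}A_F\otimes\Z_{F\cap N}\cong
R^{dw}j_*\Z,$$
and the other higher direct images vanish. Each non-empty $F\cap N$ is a
vector bundle over a product of convex subsets of $\HH$, so it is
contractible. The Leray spectral sequence now gives
$H^{*}(X_q\cap N)=\bigoplus A_F$, summed over the flats meeting $N$.

This ring is free abelian of finite rank and is generated by the $e_H$.
Evaluation of the classes $e_S$ therefore identifies $H_*(X_q\cap N)$
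with the subcoalgebra $\bigoplus C_F$ of $\Lambda V$, summed over the
same flats. Let $D$ exhaust $\HH$ and take the direct limit.
\end{proof}

For a flat $F$ of rank two, put $B_F=\sum_{K\supset F}B_K$. Regard
$\Lambda^wV$ as the group of alternating tensors in $V^{\otimes w}$.

\begin{lem}\label{lem:relations}
For $F$ of rank two, $C_F$ is spanned by the $B_H\wedge B_F$ with
$H\supset F$. Moreover $U[L]=T(V)/(C_2)$, and sending $B_H$ to a meridian
of $H$ defines a surjection of Lie algebras $L\to E_0^*(P)$.
\end{lem}

\begin{proof}
The elements $B_H\wedge B_F$ lie in $C_F$. Fix $K\supset F$. Those with
$H\ne K$ are dual to the basis $\{e_He_K\}$ of $A_F$, so they span $C_F$.
Intersecting two hyperplanes in all possible ways shows that the sets
$\{B_H: H\supset F\}$ are exactly the sets (a), (b), (c) of section 1.
This gives the presentation of $U[L]$.

A slice transverse to $F$ at a general point meets $X_0$ in the
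complement of concurrent lines in a ball in $\C^2$. Its fundamental
group, the \emph{local group} at $F$, is generated by one meridian for
each $H\supset F$, and the product of these meridians is central in it.
So the relations of $L$ hold in $E_0^*(P)$. The map is onto because
meridians generate $H_1(X_0)$.
\end{proof}

\section{The Koszul property}

Let $\Cob(C)$ be the cobar construction of $C$. A word
$[c_1|\cdots|c_s]$ with $c_k\in C_{w_k}$, $w_k\ge1$, has \emph{length}
$s$, \emph{weight} $w=\sum w_k$ and \emph{excess} $w-s$. The differential
preserves the weight and lowers the excess by one. By Lemma
\ref{lem:relations}, the homology in excess zero is $U[L]$.

In this section coefficients are taken in an arbitrary field $\bF$. A
connected graded coalgebra $C'$ is \emph{Koszul} if the homology of
$\Cob(C')$ is concentrated in excess zero. For a graded right
$C'$-comodule $M$, the twisted complex $M\otimes\Cob(C')$ computes
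$\Cotor^{C'}(M,\bF)$. Give $M_w$ excess $w$, and call $M$ \emph{linear}
if this homology is concentrated in excess zero. For example, $C'$ is
linear over itself.

\begin{prop}\label{prop:koszul}
In each of the three cases of Theorem \ref{thm:main}, $C$ is Koszul over
every field.
\end{prop}

The first lemma is a coalgebra form of a standard change of rings
criterion; compare \cite[Chapter 2]{PP}.

\begin{lem}\label{lem:extension}
Let $C\to C'$ be a surjection of connected graded coalgebras with kernel
$M$. Suppose that $C'$ is Koszul and that $M$, with its weights lowered
by one, is a linear right $C'$-comodule. Then $C$ is Koszul.
\end{lem}

\begin{proof}
Filter $\Cob(C)$ by the number of letters lying in $M$. In the associated
graded complex, the differential acts on such a letter through the left
and right coactions of $C'$. Fix the number $k$ of these letters, and
filter again by the sum, over these letters, of the total weight standing
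to their left. Left coactions raise this sum, and all other terms of the
differential preserve it. The new associated graded complex is
$$\Cob(C')\otimes\bigl(M\otimes\Cob(C')\bigr)^{\otimes k},$$
whose homology has excess zero. Both filtrations are finite in each
weight, and the lemma follows.
\end{proof}

The hypothesis of the next lemma is modelled on the solvable extensions
of Jambu and Papadima \cite{JP}.

\begin{lem}\label{lem:gysin}
Let $X'\supset X_0$ be the complement in $(\HH)^n$ of some of the
hyperplanes, and call the others new. Assume that
\begin{enumerate}
\item $C'=H_*(X')$ is Koszul and $H_*(X_0)\to C'$ is onto,
\item the new hyperplanes are pairwise disjoint inside $X'$, and
\item $H_*(H\cap X')$ is a linear $C'$-comodule for every new $H$.
\end{enumerate}
Then $C$ is Koszul.
\end{lem}

\begin{proof}
By (1), the kernel of $H_w(X_0)\to H_w(X')$ is $H_{w+1}(X',X_0)$. By (2)
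and the Thom isomorphism, this is the sum of the groups
$H_{w-1}(H\cap X')$ over the new hyperplanes. Both identifications
respect the coaction of $C'$, so Lemma \ref{lem:extension} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:koszul} in case (1)]
Use induction on $n$, starting from $n=0$. Let the new hyperplanes be
those which involve the last coordinate, so that
$X'=\Conf^G(\HH-E,n-1)\times\HH$. By Proposition \ref{prop:homology},
$C'$ is the sum of the $C_F$ over the flats which do not constrain the
last coordinate, and $C\to C'$ is onto. Since $G$ acts freely on $\HH-E$,
the new hyperplanes meet $X'$ in disjoint graphs of maps
$\Conf^G(\HH-E,n-1)\to\HH$. Each inclusion $H\cap X'\to X'$ is thus a
homotopy equivalence, and $H_*(H\cap X')=C'$ is linear. Apply Lemma
\ref{lem:gysin}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:koszul} in case (3)]
Let $G_0$ be a torsion-free subgroup of index two. For each $p\in E$ we
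have $G_p=\{1,\iota_p\}$ with $\iota_p\notin G_0$. Take
$X'=\Conf^{G_0}(\HH,3)$, so the new hyperplanes are the $H_{i,j}^\sigma$
with $\sigma\notin G_0$. The coalgebra $C'$ is Koszul by case (1). No flat
for $G_0$ lies in a new hyperplane, so $C\to C'$ is onto by Proposition
\ref{prop:homology}.

Two distinct new hyperplanes $H_{i,j}^\sigma$ and $H_{i,j}^\tau$ are
disjoint, since $\sigma^{-1}\tau\in G_0$ has no fixed point. Two new
hyperplanes $H_{i,j}^\sigma$ and $H_{j,k}^\tau$, $i\ne k$, meet inside
$H_{i,k}^{\sigma\tau}$, which is not new. It remains to check condition
(3) of Lemma \ref{lem:gysin}, and by symmetry we may take
$H=H_{1,2}^\sigma$.

Put $Y=\Conf^{G_0}(\HH,2)$. Then $C''=H_*(Y)=\bF\oplus V''$, where $V''$
has basis $B_{1,2}^\tau$, $\tau\in G_0$. Since $G_0$ acts freely, the
projection $X'\to Y$ is a fibre bundle \cite{CKX}. The space $H\cap X'$
is its restriction to
$$Y_\sigma=\{(\sigma z,z): z\in\HH-E\}\subset Y.$$
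The fibre is a plane with two orbits removed. Loops around the punctures
map to distinct basis elements of $H_1(X')$, so the homology of the fibre
injects into $C'$. By the Leray--Hirsch theorem, $C'$ is cofree over
$C''$ and $H_*(H\cap X')$ is the cotensor product
$H_*(Y_\sigma)\,\square_{C''}\,C'$. Cotensoring a cofree resolution of
$H_*(Y_\sigma)$ with $C'$ therefore gives
$$\Cotor^{C'}(H_*(H\cap X'),\bF)\cong\Cotor^{C''}(H_*(Y_\sigma),\bF).$$
The right side is the homology of
$H_1(Y_\sigma)\otimes T(V'')\to T(V'')$. A small loop in $Y_\sigma$
around $p\in E$ is a meridian of $H_{1,2}^{\sigma\iota_p}$, and the
$\iota_p$ are distinct. So $H_1(Y_\sigma)\to V''$ is injective, the map
above is injective, and its homology has excess zero.
\end{proof}

Case (2) needs a fact about Fuchsian groups.

\begin{lem}\label{lem:triangle}
Suppose that $p\in E$, $h\in G-G_p$, and every element of $G_ph$ is
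elliptic. Then $G$ is a cocompact triangle group with a cone point of
order two.
\end{lem}

\begin{proof}
Let $r=|G_p|$. Write $h=R_0R$, where $R_0$ is the reflection in the
geodesic through $p$ and the fixed point of $h$, and $R$ is the
reflection in a geodesic $\lambda$. Then $p\notin\lambda$. The elements
of $G_pR_0$ are the reflections in $r$ geodesics through $p$, spaced at
angles $\pi/r$. Each of these geodesics meets $\lambda$, because every
element of $G_pR_0R$ is elliptic. The two outermost ones form with
$\lambda$ a triangle $\Delta$ with angle $\pi(r-1)/r$ at $p$. Call its
other angles $\alpha$ and $\beta$.

The product of the reflections in any two sides of $\Delta$ lies in $G$.
So the projections of $\Delta$ and of its mirror image fit together to a
non-constant holomorphic map from the double of $\Delta$, a sphere, to
$\HH/G$. Hence $\HH/G$ is a sphere with finitely many cone points, say
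$k$. Let $\delta$ be the degree of the map. Every preimage of a cone
point, except possibly the three vertices, is a ramification point. The
Riemann--Hurwitz formula gives $2\delta-2\ge(k\delta-3)/2$, so $k\le3$.
As $\HH/G$ is hyperbolic, $k=3$. Let the orders of the cone points be
$r,a,b$.

The local degree at $p$ is $r-1$, so $\delta\ge r-1$. Comparing areas
gives
$$0<(r-1)\Bigl(1-\frac1r-\frac1a-\frac1b\Bigr)\le
\frac1r-\frac{\alpha+\beta}{\pi}.$$
The rotations through $2\alpha$ and $2\beta$ about the other two vertices
lie in $G$, so $\alpha,\beta\ge\pi/\max(r,a,b)$. Therefore
$\max(a,b)>2r$. If $r,a,b$ were all at least $3$, the middle term would
be at least $2(1-\frac23-\frac17)=\frac8{21}$, while the right side is
less than $\frac13$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:koszul} in case (2)]
Here $C_w=0$ for $w\ge3$. Put $U=U[L]\otimes\bF$. A standard criterion
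\cite[Theorem 2.3.1]{LV} says that $C$ is Koszul if the complex
\begin{equation}\label{eq:koszul}
0\to U\otimes C_2\xrightarrow{\ \delta\ }U\otimes V\to U\to\bF\to0
\end{equation}
is exact. As $U=T(V)/(C_2)$, only the injectivity of $\delta$ is in
question.

Call a set $S$ of hyperplanes \emph{thin} if every flat of rank two lies
on a hyperplane outside $S$. Let $\operatorname{Lk}(H)$ be the set of
hyperplanes other than $H$ which meet $H$. This set is thin. Indeed, by
the action of $G^2$ we may take $H=H_{1,2}^1$. The hyperplanes through a
flat of rank two not on $H$ are the $H_{1,2}^\sigma$ with $\sigma$ in a
coset $G_ph\ne G_p$. If they all met $H$, this coset would consist of
elliptic elements, which Lemma \ref{lem:triangle} excludes.

Let $V_S$ be the span of the $B_K$ with $K\in S$. We prove by induction
on the weight of $\xi\in U\otimes C_2$ that
\begin{equation}\label{eq:thin}
\text{if $S$ is thin and $\delta\xi\in U\otimes V_S$, then $\xi=0$.}
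\end{equation}
This is trivial in weights less than two. Assume it in weights less than
$w$. Then $U\otimes V_S\to U$ is injective in those weights for every
thin $S$, since \eqref{eq:koszul} is exact at $U\otimes V$. For $\xi$ of
weight $w$, use Lemma \ref{lem:relations} to write
$$\xi=\sum_F\xi_F,\qquad \xi_F=\sum_{K\supset F}c_{F,K}\otimes
(B_K\otimes B_F-B_F\otimes B_K),\qquad c_{F,K}\in U.$$
The coefficient of $B_H$ in $\delta\xi$ is the element
$$\sum_{F\subset H}\ \sum_{K\supset F}(c_{F,K}-c_{F,H})B_K$$
of weight $w-1$ in $U$. It vanishes if $H\notin S$. Each
$K\in\operatorname{Lk}(H)$ occurs once in this sum, and
$\operatorname{Lk}(H)$ is thin. Hence $c_{F,K}=c_{F,H}$ for all
$F\subset H$ and $K\supset F$, which gives $\xi_F=0$. Every $F$ lies on
some $H\notin S$, so $\xi=0$. This proves \eqref{eq:thin}, and the case
$S=\varnothing$ says that $\delta$ is injective.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}

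For $q\ge1$ the space $X_q$ is simply connected, since the hyperplanes
have real codimension at least four. Let $\mathcal S_q$ be the coalgebra
of normalized singular chains of $X_q$ on the simplices whose vertices
(for $q\ge1$, whose edges) lie at the base point. For $q\ge1$, Adams'
theorem \cite{A} gives an isomorphism of algebras
$H_*(\Cob(\mathcal S_q))\cong H_*(\Omega X_q)$. For $q=0$, the algebra
$H_0(\Cob(\mathcal S_0))$ has a generator $[a]$ for each based loop $a$.
With the appropriate sign convention, a $2$-simplex with edges $a,b,c$
imposes the relation $(1+[a])(1+[b])=1+[c]$. So this algebra is $\Z[P]$,
and the words of length at least $s$ span $I^s$.

Filter $\Cob(\mathcal S_q)$ by length. By Proposition
\ref{prop:homology}, the resulting multiplicative spectral sequence has
\begin{equation}\label{eq:ss}
E^2=H(\Cob(C)).
\end{equation}
A class of weight $w$ and excess $e$ has total degree $2qw+e$. The
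differential $d^r$ raises the length by $r$ and lowers the total degree
by one. For $q\ge1$ the spectral sequence converges to
$H_*(\Omega X_q)$. For $q=0$, every chain of total degree zero is a
cycle, and only finitely many differentials arrive in a given length. So
in total degree zero $E^\infty=\gr\Z[P]$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The complex $\Cob(C)$ consists of free abelian groups. By Proposition
\ref{prop:koszul} for the finite prime fields and the universal
coefficient theorem, its homology is torsion-free. The same proposition
for $\Q$ then shows that this homology vanishes in positive excess. Thus
$E^2=U[L]$, and this algebra is torsion-free.

The Poincar\'e--Birkhoff--Witt theorem holds for every Lie algebra over
$\Z$ \cite{Ca}. So $L$ embeds in $U[L]$ and is torsion-free. Its
symmetric powers are then torsion-free, and hence so is $U[L]/L$. Since
the primitives of $U[L]\otimes\Q$ are $L\otimes\Q$, we get
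$\Prim U[L]=L$.

For $q=0$, the term \eqref{eq:ss} vanishes in total degree one, so
$U[L]\cong\gr\Z[P]$. The composite $L\to E_0^*(P)\to\gr\Z[P]$ is the
inclusion of $L$ in $U[L]$. Therefore the surjection of Lemma
\ref{lem:relations} is an isomorphism.

For $q\ge1$, the term \eqref{eq:ss} lies in even total degrees, and each
total degree contains only one length. So $H_*(\Omega X_q;\Z)$ is the
algebra $U[L]$ with its generators in degree $2q$. These generators have
the lowest positive degree and so are primitive. The isomorphism is
therefore one of Hopf algebras, and passing to primitives completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Use rational coefficients. Let $\overline C\supset C$ be the coalgebra
with
$$\overline C_w=\bigcap_{i+j=w-2}V^{\otimes i}\otimes C_2\otimes
V^{\otimes j}\qquad(w\ge2).$$
Choose $p\in E-Z$ and $1\ne\tau\in G_p$. Since $p\notin Z$, the elements
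$\omega_{i,j}=B_{i,j}^1\wedge\sum_{\sigma\in G_p}B_{i,j}^\sigma$ lie in
$C_2$. Put $\omega=\omega_{1,2}\wedge\omega_{3,4}$. Contracting $\omega$
with two linear forms gives a combination of $\omega_{1,2}$,
$\omega_{3,4}$ and elements $B_{1,2}^\sigma\wedge B_{3,4}^{\sigma'}$, all
of which lie in $C_2$. Hence $\omega\in\overline C_4$. On the other hand,
the five hyperplanes
$$S=(H_{1,2}^1,\ H_{1,2}^\tau,\ H_{3,4}^1,\ H_{3,4}^\tau,\ H_{2,3}^1)$$
meet in the flat $m_1=m_2=m_3=m_4=(p,0)$ of rank four. So $S$ is
dependent, while $\partial e_S(\omega)=\pm1$. Hence $\omega\notin C_4$.

Let $w\in\{3,4\}$ be the least weight with $C_w\ne\overline C_w$, and
take $c\in\overline C_w-C_w$. The differential of $[c]$ in
$\Cob(\overline C)$ is a cycle of length two in $\Cob(C)$. It is not a
boundary there, because the reduced coproduct is injective on
$\overline C_w$. We obtain a non-zero class $x$ in \eqref{eq:ss} of
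length $2$, weight $w\le4$ and excess $w-2\le2$.

Suppose that $d^r$, $r\ge2$, goes from weight $w_1$ and excess $e_1$ to
weight $w_2$ and excess $e_2$. Comparing lengths and total degrees gives
$$(2q+1)(w_2-w_1)=r-1,\qquad e_2=e_1-1-2q(w_2-w_1).$$
So $w_2>w_1$ and $e_2\le e_1-3$. It follows that $x$ is a permanent
cycle. A differential hitting $x$ would start in weight at most $3$ and
excess at least $4$, where $E^2$ is zero. Thus $x$ survives to a class of
$H_*(\Omega X_q;\Q)$ which has degree greater than $6q$ and does not lie
in filtration $3$. A product of classes of degree $2q$ which has this
degree has at least four factors, and so lies in filtration $4$. This
proves the first assertion.

By the Milnor--Moore theorem, $H_*(\Omega X_q;\Q)$ is generated by its
primitives, so the Lie algebra of primitives is not generated in degree
$2q$ either. But $E_0^*(P)_q$ and its enveloping algebra are generated in
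degree $2q$, so neither isomorphism exists over $\Q$. An integral
isomorphism would induce a rational one. The converse is Theorem
\ref{thm:main}(1).
\end{proof}

\section{Affine representations of the pure affine braid group}

The obstruction behind Theorem \ref{thm:malcev} lives on the space
$$W=\{(u_1,u_2,u_3)\in(\C-\Z)^3: u_1+u_2+u_3=0\}.$$
The real lines $u_i=a$, $a\in\Z$, cut the real plane $u_1+u_2+u_3=0$ into
triangles, called chambers. Three lines pass through each vertex.

\begin{lem}\label{lem:hexagon}
Let $\bK$ be a field of characteristic zero, and let
$r,s_1,s_2,s_3\in\bK^*$ satisfy $s_1s_2s_3=1$ and $r^2\ne1$. For the line
$H=\{u_i=a\}$ put $s_H=s_ir^a$, and assume that $s_H^2\ne1$ for all $H$.
Suppose that $\pi_1(W)$ acts on $\bK$ by affine maps, and that the
meridians of $H$ have linear part $s_H^2$. Then two of the lines through
the origin have meridians which act by commuting maps.
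\end{lem}

\begin{proof}
The action defines a flat bundle of affine lines on $W$. Choose a point
in each chamber. Along a path in $W$ between two of these points, the
argument of the defining function $u_i-a$ of $H$ changes by $\pi\nu_H$,
where the $\nu_H$ are integers and almost all are zero. For a loop, the
linear part of the monodromy is $\prod s_H^{\nu_H}$, since this is true
for meridians. We can therefore identify the fibres over the chosen
points with $\bK$ so that this formula holds for all such paths.

If the chambers $D$ and $D'$ share a wall on $H$, the \emph{positive
crossing} from $D$ to $D'$ is the straight path, modified near the wall
so that it avoids $H$ and has $\nu_H=1$. Crossing positively and
returning positively gives a meridian of $H$ based in $D$. Let $f(D,H)$
be its unique fixed point. The positive crossing from $D$ to $D'$
conjugates this meridian to the corresponding one based in $D'$. Its
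transport is therefore
\begin{equation}\label{eq:cross}
\xi\longmapsto f(D',H)+s_H\bigl(\xi-f(D,H)\bigr).
\end{equation}
Put $[H]=s_H-s_H^{-1}$, which is not zero.

\emph{The relations at a vertex.} Let $D_k$, $k\in\Z/6$, be the chambers
around a vertex $T$ in counterclockwise order, and let $H_k=H_{k+3}$ be
the line between $D_k$ and $D_{k+1}$. Put $t_k=s_{H_k}$, so that
$t_0t_1t_2=1$, and put
$$d_k=f(D_k,H_k)-f(D_k,H_{k-1}).$$
The two paths from $D_0$ to $D_3$ made of three positive crossings are
homotopic \cite{D}. By \eqref{eq:cross}, they carry $f(D_0,H_0)$ to
$$f(D_3,H_3)-d_3-t_2d_2-t_1t_2d_1\quad\text{and}\quad
f(D_3,H_3)+t_0d_4+t_0t_1d_5+d_0.$$
Hence
\begin{equation}\label{eq:vertex}
d_0+d_3+t_0^{-1}d_1+t_0d_4+t_2d_2+t_2^{-1}d_5=0,
\end{equation}
and the same holds after any cyclic shift of the indices.

Put $g_k=(d_k-d_{k+3})/[H_{k+1}]$. Subtracting from \eqref{eq:vertex} its
shift by three gives $g_1=g_2$, so all the $g_k$ are equal. As
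$g_3=-g_0$, they vanish, and $d_{k+3}=d_k$. With $c_k=t_k+t_k^{-1}$,
equation \eqref{eq:vertex} and its shift by one become
$$2d_0+c_0d_1+c_2d_2=0,\qquad c_0d_0+2d_1+c_1d_2=0.$$
These equations are independent, because $4-c_0^2=-[H_0]^2\ne0$. Since
$t_0t_1t_2=1$, they are solved by $([H_1],[H_2],[H_0])$. So there is a
scalar $\kappa_T$ with
\begin{equation}\label{eq:kappa}
d_k=\kappa_T[H_{k+1}]\quad\text{for all }k.
\end{equation}

\emph{The relation in a chamber.} In \eqref{eq:kappa}, $H_{k+1}$ is the
line through $T$ parallel to the side of $D_k$ opposite to $T$. For a
chamber $D$ with vertex $T$, call this line $H(T,D)$. The three
differences $d$ attached to the corners of $D$ go once around its three
sides, so their sum is zero. Thus
\begin{equation}\label{eq:chamber}
\sum_{T\text{ a vertex of }D}\kappa_T\,[H(T,D)]=0.
\end{equation}

\emph{The six chambers at the origin.} Let $\kappa$ be the scalar at the
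origin. Let $\kappa_{ij}$ be the scalar at the vertex with $u_i=1$ and
$u_j=-1$, and write $[a]_i$ for $[\{u_i=a\}]$. For
$\{i,j,k\}=\{1,2,3\}$, equation \eqref{eq:chamber} gives
\begin{align*}
\kappa[0]_i+\kappa_{ij}[-1]_j+\kappa_{ik}[-1]_k&=0,\\
\kappa[0]_i+\kappa_{ji}[1]_j+\kappa_{ki}[1]_k&=0.
\end{align*}
Multiply the first equation by $[1]_i$ and the second by $-[-1]_i$, and
add all six equations. The terms in $\kappa_{ij}$ cancel, and we are left
with
\begin{align*}
0&=\kappa\sum_i[0]_i\bigl([1]_i-[-1]_i\bigr)
=\kappa\,(r-r^{-1})\sum_i(s_i^2-s_i^{-2})\\
&=\kappa\,(r-r^{-1})\,[0]_1[0]_2[0]_3,
\end{align*}
where the last step uses $s_1s_2s_3=1$. Hence $\kappa=0$. By
\eqref{eq:kappa}, at the origin the meridians of $H_0$ and $H_5$ based in
$D_0$ have the same fixed point, so they commute.
\end{proof}

\section{Proof of Theorem \ref{thm:malcev}}

A finite $G$ is a group of rotations of the disc, and the disc is
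equivariantly homeomorphic to $\C$. So $X_0$ is homeomorphic to the
complement of finitely many hyperplanes in $\C^n$. By Kohno's theorem
\cite{K}, the fundamental group of such a complement satisfies (2).

Quillen showed that $\widehat{\Q[P]}$ is the completed enveloping algebra
of the Malcev Lie algebra \cite[Appendix A]{Q2}, and that
$\gr\Q[P]=U[E_0^*(P)\otimes\Q]$ \cite{Q1}. So (2) implies (3).

Assume now that (3) holds and that $G$ is infinite. We construct an
action which contradicts Lemma \ref{lem:hexagon}. The strategy is that of
the tangent cone test for formality \cite{DPS}, carried out directly
because $P$ is not finitely generated. The functions $\theta$ and $\eta$
below are characteristic zero analogues of the classes used by Matei
\cite{Mt} for Massey products modulo $p$.

\subsection*{A subarrangement}
A Fuchsian group whose non-trivial elements are all elliptic is finite
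\cite[Section 2.4]{Ka}. So $G$ contains an element $\gamma$ of infinite
order. Let $\mathcal B$ consist of the three families of hyperplanes
$$x_a=H_{1,2}^{\gamma^a},\qquad y_b=H_{2,3}^{\gamma^b},\qquad
z_c=H_{3,1}^{\gamma^c}\qquad(a,b,c\in\Z).$$
The complement of $\mathcal B$ in $(\HH)^n$ is
$\Conf^{\langle\gamma\rangle}(\HH,3)\times(\HH)^{n-3}$. There is an
orientation preserving homeomorphism $\HH\to\C$ which conjugates $\gamma$
to translation by $1$. Taking differences of coordinates then gives a
homotopy equivalence from this complement to $W$, under which
$x_a,y_b,z_c$ correspond to the lines $u_1=a$, $u_2=b$, $u_3=c$. By
general position, $P\to\pi_1(W)$ is onto, and its kernel is normally
generated by the meridians of the hyperplanes outside $\mathcal B$.

\subsection*{An affine action}
Define
\begin{align*}
(\theta_{x_a},\theta_{y_b},\theta_{z_c})&=(3a+1,\ 3b+1,\ 3c-2),\\
(\eta_{x_a},\eta_{y_b},\eta_{z_c})&=(1,\ 2,\ -3),
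\end{align*}
and put $\theta_H=\eta_H=0$ for $H\notin\mathcal B$. Both triples have
sum zero when $a+b+c=0$. By Theorem \ref{thm:main}(1),
$\gr\Z[\pi_1(W)]$ is the enveloping algebra of
$L(\langle\gamma\rangle,\varnothing,3)$, whose relations all come from
these triples. Composing with $\gr\Q[P]\to\gr\Q[\pi_1(W)]$, we see that
$$B_H\longmapsto\epsilon\begin{pmatrix}\theta_H&\eta_H\\0&0\end{pmatrix}$$
defines a map of graded algebras from $\gr\Q[P]$ to matrices over
$\Q[\epsilon]$.

Compose the isomorphism in (3) with the inverse of its associated graded,
so that it induces the identity on $\gr\Q[P]$. Together with the map just
defined, it gives a representation $\rho$ of $P$ by matrices over
$\mathcal O=\Q[[\epsilon]]$ with bottom row $(0,1)$. We view it as an
action on $\bK=\Q((\epsilon))$ by affine maps
$$\rho(g)\xi=\chi(g)\xi+\beta(g),\qquad
\chi(g)\in1+\epsilon\mathcal O,\quad\beta(g)\in\epsilon\mathcal O.$$
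Each $\rho(g)$ preserves $\mathcal O$ and is the identity modulo
$\epsilon$. For every meridian $\mu$ of a hyperplane $H$,
\begin{equation}\label{eq:first}
\chi(\mu)\equiv1+\epsilon\theta_H,\qquad
\beta(\mu)\equiv\epsilon\eta_H\pmod{\epsilon^2}.
\end{equation}
If $H\in\mathcal B$, then $\theta_H\ne0$. So $\rho(\mu)$ has a unique
fixed point, which lies in $\mathcal O$ and is congruent to
$-\eta_H/\theta_H$ modulo $\epsilon$.

\subsection*{The action factors through $\pi_1(W)$}
Let $\mu$ be a meridian of $H\notin\mathcal B$. Choose one of the three
families in $\mathcal B$ whose pair of subscripts differs from that of
$H$; if $H=H_i^p$, choose the pair so that it avoids $i$. For each $K$ in
this family, $F=H\cap K$ is a flat of rank two, of type (a) or (b).
Moreover $K$ is the only member of $\mathcal B$ containing $F$, because a
set of type (b) with two members in $\mathcal B$ has all three in
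$\mathcal B$.

By \eqref{eq:first}, the central product of meridians in the local group
at $F$ has linear part $1+\epsilon\theta_K+\cdots\ne1$. Its unique fixed
point is therefore fixed by the whole local group. So a conjugate of
$\mu$ fixes a point of $\mathcal O$ congruent to $-\eta_K/\theta_K$, and
then so does $\mu$. The ratio $\eta_K/\theta_K$ is not constant on the
family. Thus $\rho(\mu)$ has two different fixed points and is the
identity. Hence $\rho$ factors through $\pi_1(W)$.

\subsection*{The contradiction}
Let $a+b+c=0$, and let $H,K$ be two of the hyperplanes $x_a,y_b,z_c$. Then
$$\theta_H\eta_K-\theta_K\eta_H=\pm(6a-3b+1)\ne0.$$
By \eqref{eq:first}, this number is the coefficient of $\epsilon^2$ in
the upper right entry of $\rho(\mu)\rho(\mu')-\rho(\mu')\rho(\mu)$, for
any meridians $\mu$ of $H$ and $\mu'$ of $K$. So meridians of $H$ and $K$
never act by commuting maps.

In particular, the local group at $x_a\cap y_b\cap z_c$ has no fixed
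point in $\bK$, so its central element has linear part $1$. For
$H\in\mathcal B$, let $s_H$ be the square root in $1+\epsilon\mathcal O$
of the value of $\chi$ on a meridian of $H$. Then
$$s_{x_a}s_{y_b}s_{z_c}=1\qquad\text{whenever }a+b+c=0.$$
Comparing neighbouring vertices shows that the ratios
$s_{x_{a+1}}/s_{x_a}$, $s_{y_{b+1}}/s_{y_b}$ and $s_{z_{c+1}}/s_{z_c}$ are
all equal to one element $r$, for all $a,b,c$. By \eqref{eq:first},
$r^2\equiv1+3\epsilon\pmod{\epsilon^2}$ and $s_H^2\neq1$.

The hypotheses of Lemma \ref{lem:hexagon} are therefore satisfied. So two
of $x_0,y_0,z_0$ have meridians which act by commuting maps, which we have
just excluded. Hence (3) implies (1), and the proof of Theorem
\ref{thm:malcev} is complete.\qed

\begin{thebibliography}{CKX}

\bibitem[A]{A} J.~F.~Adams, \emph{On the cobar construction}, Proc. Nat.
Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

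\bibitem[BF]{BF} P.~Bellingeri and L.~Funar, \emph{Braids on surfaces and
finite type invariants}, C. R. Math. Acad. Sci. Paris \textbf{338}
(2004), 157--162.

\bibitem[BR]{BR} C.~Bibby and P.~Ramsey, \emph{The Orlik--Solomon algebra
of a locally geometric poset and cohomology of complex abelian
arrangements}, arXiv:2608.23384.

\bibitem[Ca]{Ca} P.~Cartier, \emph{Remarques sur le th\'eor\`eme de
Birkhoff--Witt}, Ann. Scuola Norm. Sup. Pisa \textbf{12} (1958), 1--4.

\bibitem[C]{C} D.~C.~Cohen, \emph{Monodromy of fiber-type arrangements
and orbit configuration spaces}, Forum Math. \textbf{13} (2001),
505--530.

\bibitem[CCX]{CCX} D.~C.~Cohen, F.~R.~Cohen and M.~Xicot\'encatl,
\emph{Lie algebras associated to fiber-type arrangements}, Int. Math.
Res. Not. 2003, no.~29, 1591--1621.

\bibitem[CKX]{CKX} F.~R.~Cohen, T.~Kohno and M.~A.~Xicot\'encatl,
\emph{Orbit configuration spaces associated to discrete subgroups of
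$PSL(2,\mathbb R)$}, arXiv:math/0310393.

\bibitem[D]{D} P.~Deligne, \emph{Les immeubles des groupes de tresses
g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem[DPS]{DPS} A.~Dimca, S.~Papadima and A.~I.~Suciu, \emph{Topology
and geometry of cohomology jump loci}, Duke Math. J. \textbf{148} (2009),
405--457.

\bibitem[FR]{FR} M.~Falk and R.~Randell, \emph{On the homotopy theory of
arrangements, II}, arXiv:math/0002107.

\bibitem[FZ]{FZ} E.~M.~Feichtner and G.~M.~Ziegler, \emph{On cohomology
algebras of complex subspace arrangements}, Trans. Amer. Math. Soc.
\textbf{352} (2000), 3523--3555.

\bibitem[GP]{GP} J.~Gonz\'alez-Meneses and L.~Paris, \emph{Vassiliev
invariants for braids on surfaces}, Trans. Amer. Math. Soc. \textbf{356}
(2004), 219--243.

\bibitem[JP]{JP} M.~Jambu and S.~Papadima, \emph{A generalization of
fiber-type arrangements and a new deformation method}, Topology
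\textbf{37} (1998), 1135--1164.

\bibitem[Ka]{Ka} S.~Katok, \emph{Fuchsian groups}, University of Chicago
Press, 1992.

\bibitem[K]{K} T.~Kohno, \emph{On the holonomy Lie algebra and the
nilpotent completion of the fundamental group of the complement of
hypersurfaces}, Nagoya Math. J. \textbf{92} (1983), 21--37.

\bibitem[LLM]{LLM} T.~Le, C.~Lowen and J.~McCullough, \emph{Koszul
Orlik--Solomon algebras from non-supersolvable arrangements},
arXiv:2609.03836.

\bibitem[LV]{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads},
Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Ma]{Ma} M.~Maassarani, \emph{Algebraic invariants of orbit
configuration spaces in genus zero associated to finite groups},
arXiv:2007.01352.

\bibitem[Mt]{Mt} D.~Matei, \emph{Massey products of complex hypersurface
complements}, arXiv:math/0505391.

\bibitem[OS]{OS} P.~Orlik and L.~Solomon, \emph{Combinatorics and
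topology of complements of hyperplanes}, Invent. Math. \textbf{56}
(1980), 167--189.

\bibitem[PS]{PS} S.~Papadima and A.~I.~Suciu, \emph{Homotopy Lie
algebras, lower central series and the Koszul property}, Geom. Topol.
\textbf{8} (2004), 1079--1125.

\bibitem[PP]{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic
algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem[Q1]{Q1} D.~Quillen, \emph{On the associated graded ring of a
group ring}, J. Algebra \textbf{10} (1968), 411--418.

\bibitem[Q2]{Q2} D.~Quillen, \emph{Rational homotopy theory}, Ann. of
Math. \textbf{90} (1969), 205--295.

\bibitem[R]{R} S.~K.~Roushon, \emph{A four-term exact sequence of
fundamental groups of orbit configuration spaces}, arXiv:2502.19853.

\end{thebibliography}

\end{document}
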